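\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\surroundwithmdframed[nobreak=true,linewidth=0.6pt,skipabove=8pt,skipbelow=8pt]{algorithm}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\title{Approximating two-terminal network reliability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feng, Fu and Guo recently showed that the two-terminal reliability of a directed graph with $n$ vertices and $m$ arcs can be approximated to relative error $\eps$ in randomised time $\widetilde O(nm\eps^{-2})$.
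We give a short proof of this theorem.
We keep their prediction martingale, but in each round we resolve every vertex that a small pilot run happens to visit.
The running time then follows from a first moment computation, and the accuracy from the inequalities of Markov and Chebyshev.
\end{abstract}

\section{Introduction}

Two-terminal reliability is the probability that one given vertex of a network can reach another when the links fail independently.
It appears on Valiant's 1979 list of \#\textsf{P}-complete problems~\cite{Val79}.
Since the probability may be exponentially small, direct simulation does not approximate it efficiently, and finding a method that does was a long-standing problem~\cite{KL85,Kan94}.
Approximation schemes were obtained first for the all-terminal versions on undirected graphs~\cite{Kar01,GJ19}, and for two terminals in acyclic graphs~\cite{ACJR21,FG24}.
In 2026, Feng, Fu and Guo~\cite{FFG26} settled the general case.
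This paper gives a simpler proof of their main theorem, including its running time.

The input consists of a directed graph $G=(V,E)$ with $n$ vertices and $m\geq1$ arcs, two vertices $s$ and $t$, and a rational number $p_e\in(0,1]$ for each arc $e$.
The arcs are \emph{open} independently, $e$ with probability $p_e$.
We write $u\reach v$ if there is a directed path of open arcs from $u$ to $v$, possibly of length zero, and we put
\[
  q_v:=\Pr[s\reach v].
\]
A \emph{fully polynomial-time randomised approximation scheme} (FPRAS) also receives $\eps\in(0,1]$.
In time polynomial in the input size and $1/\eps$, it must produce a number that lies between $(1-\eps)q_t$ and $(1+\eps)q_t$ with probability at least $3/4$.
We measure time as in~\cite{FFG26}: arithmetic operations (including comparisons and integer parts), memory accesses and uniform draws from $(0,1)$ have unit cost.

\begin{theorem}[{Feng, Fu and Guo~\cite[Theorem~1]{FFG26}}]\label{thm:main}
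Two-terminal reliability on directed graphs has an FPRAS with running time $\widetilde O(nm\eps^{-2})$.
\end{theorem}

Our bound is $O\bigl(nm\eps^{-2}\log^2((n+m)/\eps)\bigr)$, on every execution and for all values of the $p_e$.
Beyond elementary probability, the proof quotes only Harris's inequality.
Feng, Fu and Guo also prove a finer time bound in terms of $\sum_ep_e$, which gives a faster algorithm for undirected graphs, and a hardness result for unreliability.
We do not revisit those theorems.

\subsection{High-level overview}

\paragraph{The framework.}
The following plan is due to~\cite{FFG26}.
The algorithm stores a weighted pool of partial graph searches, from which new searches can be restarted.
In each round, a \emph{pilot run} selects a \emph{layer} of vertices.
An independent \emph{resolving run} then estimates $q_v$ for the vertices $v$ of the layer, and adds enough to the pool that later searches can ignore these vertices.
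At any time the pool determines a \emph{prediction} of each $q_y$, and this prediction is a martingale.
By Harris's inequality, a search of weight $w$ that arrives at $v$ contributes at most about $wq_y/q_v$ through $v$.
So $v$ should be resolved only when the weights are small compared with $q_v$.
It should not be resolved much later, or it will be visited too often.

Much of the proof in~\cite{FFG26} goes into getting this timing right for every vertex.
Chernoff bounds show that each layer lies between two level sets of $v\mapsto q_v$, provided that all predictions are accurate.
Freedman's inequality shows that all predictions stay accurate, provided that the layers are good.
An auxiliary monitored process breaks this circle, and the amortised analysis of the running time relies on both properties.

\paragraph{The new algorithm.}
We need neither property, because of the following three changes.
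\begin{enumerate}
\item \emph{The layer is everything that the pilot run visits.}
Thus a vertex is visited by at most one pilot run.
The resolving run repeats the pilot run $N=O(n\eps^{-2}\log n)$ times, so its expected cost is $N$ times as large.
We double the sampling rate from round to round.
A short calculation then shows that each vertex is visited at most $3(N+1)$ times in expectation, however poor the estimates are.

\item \emph{Vertices may be resolved too early.}
Resolving $v$ at rate $\tau$ adds at most about $X_v/N$ to the relative variance, where $X_v=1/(\tau q_v)$.
But a pilot run at a low rate is unlikely to visit $v$, and unbiasedness alone gives $\Pr[X_v\geq a]\leq2/a$.
Hence $\sum_vX_v=O(n\log n)$ with good probability.
Only the prediction for $t$ needs to be concentrated, so Chebyshev's inequality suffices.

\item \emph{Searches restart from the head of an arc that leaves the layer.}
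The probability of that arc goes into the weight.
Every search then visits an unresolved vertex, which pays for starting it, and no arc is ever drawn from a conditional law.
\end{enumerate}

\paragraph{Related work.}
From~\cite{FFG26} we take the framework above, the device of postponing the layer during a search, the resulting last-exit decomposition, and the use of persistent sets~\cite{DSST89}.
All that we need of these is proved below.
That paper also analyses a warm-up algorithm by Chebyshev's inequality, with running time $O(n^4m^2\eps^{-2})$.
Its first version, and the work of Chen and Liu on common bases of two matroids~\cite{CL26}, give slower schemes based on Markov chains.

Restarting from saved states is known in rare event simulation as splitting.
See~\cite{BLRST13} for its use on network reliability, with levels chosen by pilot runs, and~\cite{BGGLR16} for unbiasedness with adaptive levels.
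Two of our calculations are classical.
The second moment bound in Lemma~\ref{lem:search} is a discrete case of the energy inequality for increasing processes (see~\cite{Kik92}), and the truncation in Lemma~\ref{lem:prices} is the one used for the St Petersburg game~\cite[Chapter~X]{Fel68}.

\subsection{Organisation}
Section~\ref{sec:algorithm} gives the algorithm and derives Theorem~\ref{thm:main} from an accuracy lemma and a runtime lemma.
Section~\ref{sec:martingale} sets up the martingale.
Sections~\ref{sec:accuracy} and~\ref{sec:time} prove the two lemmas, independently of each other.

\section{The algorithm}\label{sec:algorithm}

\subsection{Reduction and notation}

The answer is $1$ if $s=t$, and $0$ if $G$ has no path from $s$ to $t$.
Otherwise we discard, in time $O(n+m)$, all vertices to which $G$ has no path from $s$.
So we may assume that $q_v>0$ for every $v$ and that $2\leq n\leq m+1$.
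Loops and parallel arcs need no special treatment.

A path \emph{avoids} a set if none of its vertices, the endpoints included, lies in that set.
For $x,y\in V$ and $A,L\subseteq V$, define
\begin{align*}
  f_y(x,A)&:=\Pr[\text{some open path from $x$ to $y$ avoids $A$}],\\
  h_y(L)&:=\Pr[v\reach y\text{ for some }v\in L].
\end{align*}

\begin{lemma}[Harris's inequality~\cite{Har60}]
Let $\mathcal A$ and $\mathcal B$ be events, determined by the independent states of the arcs, that cannot be destroyed by opening more arcs.
Then $\Pr[\mathcal A\cap\mathcal B]\geq\Pr[\mathcal A]\Pr[\mathcal B]$.
\end{lemma}

Applied to $s\reach v$ and $v\reach y$, the lemma gives $q_y\geq q_v\Pr[v\reach y]$.
By the union bound,
\begin{equation}\label{eq:harris}
  h_y(L)\leq q_y\sum_{v\in L}\frac1{q_v}.
\end{equation}

\subsection{The search}

The algorithm maintains a set $R$ of \emph{resolved} vertices and a multiset of seeds, called the \emph{pool}.
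A \emph{seed} is a triple $(x,A,w)$, consisting of a start vertex $x$, a forbidden set $A\subseteq V$ and a weight $w>0$.
Every seed in the pool will satisfy $x\notin A\cup R$.

\begin{algorithm}[Search]\label{alg:search}
The input is a pair $(x,A)$ with $x\notin A\cup R$, and a \emph{layer} $L\subseteq V\setminus R$.
To \emph{visit} a vertex means to add it to $D$ and to make all its outgoing arcs \emph{pending}.
\begin{enumerate}[leftmargin=*]
\item Set $D\gets A$ and visit $x$.
\item While there are pending arcs, remove one of them, $e=(u,z)$, taking one with $u\notin L$ whenever possible.
If $z\notin D\cup R$, do the following.
\begin{enumerate}
\item If $u\in L$ and $z\notin L$, \emph{emit} the seed $(z,D,p_e)$, with the current value of $D$.
\item \emph{Test} $e$: with probability $p_e$, declare it open and visit $z$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

To fix the order, we keep the pending arcs in two stacks, according to whether their tails lie in~$L$.
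No arc is tested twice, so in the analysis we may draw the states of all arcs before the search starts.
The layer affects only the order of the search and what it emits.
Whatever the layer, the search visits exactly the ends of the open paths from $x$ that avoid $A\cup R$, each of them once.
Hence
\begin{equation}\label{eq:visit}
  \Pr[\text{the search visits }y]=f_y(x,A\cup R).
\end{equation}

A \emph{sample with layer $L$} picks a seed $(x,A,w)$ from the pool with probability proportional to $w$, and runs Algorithm~\ref{alg:search} on $(x,A)$ and $L$.
The seed stays in the pool, and every sample uses fresh randomness.

\subsection{The full algorithm}

Let
\[
  K:=256\,n\lceil\log_2n\rceil
  \qquad\text{and}\qquad
  N:=\lceil32K\eps^{-2}\rceil.
\]
The \emph{rate} $\tau_r$ below is the number of pilot samples per unit of weight in round $r$.

\begin{algorithm}[Main algorithm]\label{alg:main}
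Start with $R=\emptyset$, $\tau_0=1/2$, $\widehat q_v=0$ for all $v$, and a pool containing only $(s,\emptyset,1)$.
As long as the pool is nonempty, perform rounds $r=1,2,\ldots$ as follows.
\begin{enumerate}[leftmargin=*]
\item \emph{Rate.} Let $\Phi_r$ be the total weight of the pool.
Set $T_r=\lceil2\tau_{r-1}\Phi_r\rceil$ and $\tau_r=T_r/\Phi_r$.
\item \emph{Pilot run.} Draw $T_r$ samples with the empty layer.
Let $L_r$ be the set of all vertices that they visit.
\item\label{step:resolve} \emph{Resolving run.} Draw $NT_r$ samples with layer $L_r$.
Whenever one of them visits a vertex $v\in L_r$, add $1/(N\tau_r)$ to $\widehat q_v$.
\item\label{step:update} \emph{Update.} Add $L_r$ to $R$, and remove from the pool the seeds that start in $L_r$.
Insert the seeds emitted in Step~\ref{step:resolve}, with their weights divided by $N\tau_r$.
\end{enumerate}
When the pool is empty, return $\widehat q_t$.
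\end{algorithm}

Step~\ref{step:update} preserves the condition $x\notin A\cup R$ on the seeds.
As $T_r\geq1$ and a sample visits its start vertex, the layers are nonempty.
They are also disjoint, so there are at most $n$ rounds.
In particular, only finitely many executions are possible, and all expectations below are finite sums.
In every round,
\begin{equation}\label{eq:rate}
  \tau_r\geq2\tau_{r-1}
  \qquad\text{and}\qquad
  T_r\leq1+2\tau_{r-1}\Phi_r.
\end{equation}
The first inequality is used for the accuracy, and the second for the running time.

\subsection{The proof of Theorem~\ref{thm:main}}

Charge each visit to a vertex one plus the outdegree of that vertex, and call the total charge the \emph{work}.
Let $W_0:=3(N+1)(n+m)$.

\begin{lemma}[Accuracy]\label{lem:accuracy}
Algorithm~\ref{alg:main} satisfies $\Pr\bigl[|\widehat q_t-q_t|>\eps q_t\bigr]\leq1/8$.
\end{lemma}

\begin{lemma}[Runtime]\label{lem:runtime}
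\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The expected work of Algorithm~\ref{alg:main} is at most $W_0$.
\item If the algorithm is aborted just before its work would exceed $8W_0$, then it can be implemented in time $O(W_0\log W_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} as in Lemma~\ref{lem:runtime}(b), and return $0$ if it is aborted.
By Lemma~\ref{lem:runtime}(a) and Markov's inequality, this happens with probability at most $1/8$.
With Lemma~\ref{lem:accuracy}, the total failure probability is at most $1/4$.
The time bound follows from $W_0=O(nm\eps^{-2}\log n)$.
\end{proof}

\section{The prediction martingale}\label{sec:martingale}

\subsection{The contribution of a search}

Resolving a layer $L$ replaces $R$ by $R':=R\cup L$, so an old seed has fewer paths to a vertex $y$.
The next lemma shows that a search from this seed makes up for the loss on average.
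The formula for the mean is a version, for arcs, of the last-exit identity of~\cite[Section~4]{FFG26}.

\begin{lemma}\label{lem:search}
Fix $y\in V$, and run Algorithm~\ref{alg:search} on $(x,A)$ and $L$.
Define its \emph{contribution} by
\[
  Y:=\ind\{y\in L\text{ and $y$ is visited}\}+\sum_{(z,D,p)\text{ emitted}}p\,f_y(z,D\cup R').
\]
Then $\E Y=f_y(x,A\cup R)-f_y(x,A\cup R')$ and $\E[Y^2]\leq2h_y(L)\,\E Y$.
\end{lemma}

\begin{proof}
If $y\in R$, then $Y$ and both values of $f_y$ are zero.
If $y\in L$, then $Y$ is the indicator that $y$ is visited, $f_y(x,A\cup R')=0$ and $h_y(L)=1$, so both claims follow from~\eqref{eq:visit}.
Assume now that $y\notin R'$.

Cut the search into \emph{stages} at its emissions, of which there are at most $m$.
Stage $0$ precedes the first emission.
Stage $i\geq1$ follows the $i$-th emission $(z_i,D_i,p_{e_i})$ and begins with the test of the arc $e_i$.
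By the rule for choosing arcs,
\begin{equation}\label{eq:pending}
  \text{when a stage ends, every pending arc has its tail in $L$.}
\end{equation}
We claim that stage $i\geq1$ visits $y$ if and only if $e_i$ is open and some open path from $z_i$ to $y$ avoids $D_i\cup R'$.
Indeed, the stage inherits only pending arcs with tails in $L$, and $e_i$ is the only arc from $L$ to $V\setminus L$ that it tests.
So every vertex outside $L$ that it visits is reached by $e_i$ followed by such a path.
Conversely, suppose that $e_i$ and such a path are open.
The stage visits $z_i$.
Once it has visited a vertex of the path, it removes the next arc of the path before it ends, by~\eqref{eq:pending}.
The head of that arc is then in $D$ but not in $D_i$, so it too is visited in this stage.
This proves the claim.
In the same way, stage $0$ visits $y$ if and only if some open path from $x$ to $y$ avoids $A\cup R'$.

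For $1\leq i\leq m$, let $\cH_i$ be the history of the search before stage $i$, or the whole history if there is no such stage.
Given $\cH_i$, the untested arcs are independent and have their original probabilities.
If stage $i$ exists, they include $e_i$, whose tail is in $D_i$, and all arcs with tails outside $D_i$.
By the claim,
\[
  Y_i:=\Pr[\text{stage $i$ exists and visits }y\mid\cH_i]
\]
equals $p_{e_i}f_y(z_i,D_i\cup R')$ if stage $i$ exists, and zero otherwise.
Thus $Y=\sum_{i=1}^mY_i$.
As $y$ is visited at most once, $\E Y$ is the probability that $y$ is visited, but not in stage $0$.
With~\eqref{eq:visit}, this is the stated mean.

Next suppose that $y$ is visited in stage $i\geq1$ or later.
Starting from $y$, follow backwards the arcs through which vertices were visited, until a vertex visited before stage $i$ is met.
This gives an open path to $y$ whose arcs were all untested before stage $i$.
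Its first arc is $e_i$ or was pending at the end of stage $i-1$, so the path starts in $L$.
Therefore
\[
  \E\Bigl[\sum_{j\geq i}Y_j\Bigm|\cH_i\Bigr]
  =\Pr[y\text{ is visited in stage $i$ or later}\mid\cH_i]\leq h_y(L).
\]
Since $Y^2\leq2\sum_iY_i\sum_{j\geq i}Y_j$ and $\cH_i$ determines $Y_i$, we get $\E[Y^2]\leq2h_y(L)\sum_i\E Y_i=2h_y(L)\,\E Y$.
\end{proof}

\subsection{Predictions}

It is convenient to have exactly $n$ rounds.
If the algorithm ends earlier, we append \emph{idle} rounds, which have $T_r=\tau_r=0$ and $L_r=\emptyset$ and change nothing.
For $1\leq r\leq n+1$, let $R_r:=L_1\cup\dots\cup L_{r-1}$, and define the \emph{prediction}
\[
  Q_r(y):=\widehat q_y+\sum_{(x,A,w)\text{ in the pool}}w\,f_y(x,A\cup R_r),
\]
where $\widehat q_y$ and the pool are taken after $r-1$ rounds.
Then $Q_1(y)=q_y$, and $Q_{n+1}(y)$ is the final value of $\widehat q_y$, because the final pool is empty.

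Let $\beta_r(v)$ be the probability that a sample of round $r$ visits $v$, given the earlier rounds.
By~\eqref{eq:visit}, it is the same in the pilot run and in the resolving run, whichever layer is selected.
It is zero for $v\in R_r$, and we set it to zero in idle rounds.
In all other cases $\widehat q_v$ is still zero at the start of the round, so~\eqref{eq:visit} gives $\beta_r(v)=Q_r(v)/\Phi_r$.
Thus we always have
\begin{equation}\label{eq:beta}
  T_r\beta_r(v)=\tau_rQ_r(v)\,\ind\{v\notin R_r\}.
\end{equation}

Define the \emph{price} of a vertex $v$ to be $X_v:=1/(\tau_rq_v)$ if $v\in L_r$, and $X_v:=0$ if $v$ is never resolved.
Write $X(S):=\sum_{v\in S}X_v$.
Let $\cF_r$ be the history up to the end of the pilot run of round $r$.
It determines $Q_r$, $\tau_r$, $L_r$, $R_{r+1}$ and the prices of the vertices in $R_{r+1}$.

\begin{lemma}[Prediction martingale]\label{lem:martingale}
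For every vertex $y$ and every $r\leq n$,
\[
  \E[Q_{r+1}(y)\mid\cF_r]=Q_r(y)
  \qquad\text{and}\qquad
  \Var[Q_{r+1}(y)\mid\cF_r]\leq\frac{2q_y}{N}\,X(L_r)\,Q_r(y).
\]
\end{lemma}

\begin{proof}
Condition on $\cF_r$, and assume that round $r$ is not idle.
Let $Q'\geq0$ be the expression that defines $Q_r(y)$, with $R_{r+1}$ in place of $R_r$.
The seeds removed in Step~\ref{step:update} add nothing to $Q'$, since they start in $R_{r+1}$.
Hence
\[
  Q_{r+1}(y)=Q'+\frac1{N\tau_r}\sum_{k=1}^{NT_r}Y^{(k)},
\]
where $Y^{(k)}$ is the contribution of the $k$-th sample of the resolving run.
These contributions are independent.
Averaging Lemma~\ref{lem:search} over the choice of the seed gives
\[
  \E Y^{(k)}=\frac{Q_r(y)-Q'}{\Phi_r}
  \qquad\text{and}\qquad
  \E\bigl[(Y^{(k)})^2\bigr]\leq\frac{2h_y(L_r)\,Q_r(y)}{\Phi_r}.
\]
As $T_r=\tau_r\Phi_r$, the mean of $Q_{r+1}(y)$ is $Q_r(y)$, and its variance is at most $2h_y(L_r)Q_r(y)/(N\tau_r)$.
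Finally, $h_y(L_r)/\tau_r\leq q_yX(L_r)$ by~\eqref{eq:harris}.
\end{proof}

We use the following consequence twice.
Let $Z_1,\ldots,Z_n\geq0$ be random variables such that $\cF_r$ determines $Z_r$, and $\sum_rZ_r\leq c$ on every execution, for a constant $c$.
Since $Q_r(y)=\E[Q_{n+1}(y)\mid\cF_r]$ and $Q_{n+1}(y)\geq0$,
\begin{equation}\label{eq:budget}
  \E\Bigl[\sum_{r=1}^nZ_rQ_r(y)\Bigr]=\E\Bigl[Q_{n+1}(y)\sum_{r=1}^nZ_r\Bigr]\leq c\,q_y.
\end{equation}

\section{Accuracy}\label{sec:accuracy}

We first bound the total price, and then apply Chebyshev's inequality to the prediction for $t$.

\begin{lemma}\label{lem:prices}
$\Pr[X(V)>K]\leq1/16$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and $a>0$, and let $b:=1/(aq_v)$.
Then $X_v\geq a$ means that $v\in L_r$ for a round with $\tau_r\leq b$.
Given the earlier rounds, which determine $\tau_r$, the pilot run of round $r$ visits $v$ with probability at most $T_r\beta_r(v)\leq\tau_rQ_r(v)$, by~\eqref{eq:beta}.
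The numbers $Z_r:=\tau_r\ind\{\tau_r\leq b\}$ have sum at most $2b$, because the nonzero rates at least double, by~\eqref{eq:rate}.
So~\eqref{eq:budget} gives
\[
  \Pr[X_v\geq a]\leq\E\Bigl[\sum_rZ_rQ_r(v)\Bigr]\leq2bq_v=\frac2a.
\]
Integrating this tail, we obtain $\E\min(X_v,K)\leq1+2\ln K$.
With $\ell:=\lceil\log_2n\rceil$ we have $K\leq256n^2\leq2^{10\ell}$, so $1+2\ln K\leq15\ell$.
If $X(V)>K$, then $\sum_v\min(X_v,K)\geq K$.
By Markov's inequality, this has probability at most $15n\ell/K<1/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accuracy}]
Let $I_r$ be the indicator of $X(L_1)+\dots+X(L_r)\leq K$.
It is determined by $\cF_r$, and $\sum_rI_rX(L_r)\leq K$ on every execution.
Consider
\[
  M:=\sum_{r=1}^nI_r\bigl(Q_{r+1}(t)-Q_r(t)\bigr).
\]
Its terms are martingale differences, so they are orthogonal.
By Lemma~\ref{lem:martingale}, and by~\eqref{eq:budget} with $Z_r=I_rX(L_r)$,
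\[
  \E[M^2]\leq\frac{2q_t}N\,\E\Bigl[\sum_{r=1}^nI_rX(L_r)Q_r(t)\Bigr]
  \leq\frac{2Kq_t^2}N\leq\frac{\eps^2q_t^2}{16}.
\]
Chebyshev's inequality gives $\Pr[|M|>\eps q_t]\leq1/16$.
If $X(V)\leq K$, then every $I_r$ is one, and $M$ is the final error $\widehat q_t-q_t$.
Lemma~\ref{lem:prices} and the union bound complete the proof.
\end{proof}

\section{Running time}\label{sec:time}

A vertex is still unresolved in round $r+1$ only if the pilot run of round $r$ missed it.
This is unlikely when the expected number of visits in that run is large, which is why the visits can be bounded without knowing that the predictions are accurate.

\begin{proof}[Proof of Lemma~\ref{lem:runtime}(a)]
Fix a vertex $v$ and write $\beta_r=\beta_r(v)$.
The expected number of visits to $v$ is $(N+1)\sum_r\E[T_r\beta_r]$.
One visit to every vertex is charged $n+m$ in total, so it suffices to show that $\sum_r\E[T_r\beta_r]\leq3$.

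Given the earlier rounds, the number of samples of the $r$-th pilot run that visit $v$ is binomial with parameters $T_r$ and $\beta_r$, and $v\in L_r$ if this number is positive.
Considering the events that the first sample visits $v$, and that exactly one sample does, we get
\begin{equation}\label{eq:binomial}
  \E\beta_r\leq\Pr[v\in L_r]
  \qquad\text{and}\qquad
  \E\bigl[T_r\beta_r(1-\beta_r)^{T_r}\bigr]\leq\Pr[v\in L_r].
\end{equation}
As $T_1=1$, we have $\E[T_1\beta_1]\leq\Pr[v\in L_1]$.
For $1\leq r<n$, the second inequality in~\eqref{eq:rate} and the formula for $\beta_{r+1}$ give
\[
  T_{r+1}\beta_{r+1}\leq\beta_{r+1}+2\tau_rQ_{r+1}(v)\,\ind\{v\notin R_{r+1}\}.
\]
This is trivially true also when round $r+1$ is idle or $v\in R_{r+1}$.
Both $\tau_r$ and $R_{r+1}=R_r\cup L_r$ are determined by $\cF_r$.
Hence Lemma~\ref{lem:martingale} and~\eqref{eq:beta} yield
\begin{align*}
  \E\bigl[\tau_rQ_{r+1}(v)\,\ind\{v\notin R_{r+1}\}\bigr]
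  &=\E\bigl[\tau_rQ_r(v)\,\ind\{v\notin R_{r+1}\}\bigr]\\
  &=\E\bigl[T_r\beta_r\,\ind\{v\notin L_r\}\bigr]
  =\E\bigl[T_r\beta_r(1-\beta_r)^{T_r}\bigr].
\end{align*}
By~\eqref{eq:binomial}, it follows that
\[
  \E[T_{r+1}\beta_{r+1}]\leq\Pr[v\in L_{r+1}]+2\Pr[v\in L_r].
\]
The layers are disjoint, so $\sum_r\Pr[v\in L_r]\leq1$, and summing over the rounds gives $\sum_r\E[T_r\beta_r]\leq3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runtime}(b)]
Every sample makes a visit, and every emission comes from a pending arc.
So the numbers of samples, visits, pending arcs and seeds are all $O(W_0)$.
We show that each costs $O(\log W_0)$ operations.

Represent each of the sets $A$ and $D$ by a pointer to a balanced binary tree with $n$ leaves, which hold the membership bits.
A lookup follows a path from the root to a leaf.
An insertion copies that path and shares all other nodes with the old tree, which stays intact~\cite{DSST89}.
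Both take time $O(\log n)$.
Starting a search from $A$, or emitting a seed with the current $D$, copies one pointer.
The sets $R$ and $L_r$ are ordinary bit arrays.

For each vertex $x$, keep the seeds that start at $x$ in a growing array, with the prefix sums of their weights.
Appending a seed takes amortised constant time, and seeds are removed by ignoring the arrays of resolved vertices.
At the start of a round, compute the prefix sums of the total weights of the remaining arrays.
This gives $\Phi_r$, and a seed can then be drawn with two uniform numbers and two binary searches, in time $O(\log W_0)$.

Everything else takes time $O(n)$ at the start and in each round, for a total of $O(n^2)=O(W_0)$.
\end{proof}

\end{document}
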